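\documentclass{amsart}
\usepackage{times,amssymb}
\newcounter{lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[lemma]{Lemma}
\newtheorem{Proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[lemma]{Remark}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\SL{\mathrm{SL}}
\def\ord{\operatorname{ord}}
\def\den{\operatorname{den}}
\def\supp{\operatorname{supp}}

\begin{document}
\title[Linear relations among modular units]{Linear relations among rational
modular units come from finitely many theta identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call $q^b\prod_{m\ge1}(1-q^m)^{e(m)}$ a theta product if $b\in\Q$ and
$e:\Z\to\Z$ is even and periodic. Examples are the eta quotients and, up to
constants, the modular units on $X_0(N)$ and $X_1(N)$ with rational Fourier
coefficients. We prove that, for each $n$, the minimal $n$-term linear
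relations among theta products of all levels and weights are specializations
of finitely many theta function identities in independent variables. We also
show that there are only finitely many three-term identities among eta
quotients, up to rescaling and common factors. The main step bounds the number
of Siegel functions needed to write a theta product in terms of the size of its
cuspidal divisor, uniformly in the level.
\end{abstract}
\maketitle

\section{Introduction}
A modular unit is a modular function whose divisor is supported on the cusps.
The multiplicative structure of the units governs the cuspidal divisor class
group. Wang and Yang \cite{WY} wrote the units on $X_0(n^2M)$, for $n\mid24$
and $M$ squarefree, as products of eta functions, and deduced that every
rational cuspidal class contains a rational cuspidal divisor. After further
work in \cite{GYYY,YY}, Najman, Nie, Wei, Zhu and Zou \cite{NNWZZ} proved that
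such divisors give all the rational torsion of $J_0(N)$ and $J_1(N)$. This
paper concerns the \emph{additive} relations among modular units, for all
levels at once.

Put $q^b=\exp(2\pi ib\tau)$ and $B_2(t)=t^2-t+1/6$. For an even function
$e:\Z\to\Z$ with period $N$, let
$$
f_e(\tau)=q^{r(e)}\prod_{m\ge1}(1-q^m)^{e(m)},\qquad
r(e)=\frac N4\sum_{a=0}^{N-1}e(a)B_2(a/N).
$$
This does not depend on the choice of $N$, and it is modular of weight
$e(0)/2$. A \emph{theta product} is a function $q^bf_e$ with $b\in\Q$. Every
eta quotient is some $f_e$. By \cite{Streng}, so is every modular unit on
$X_1(N)$ with rational coefficients at $\infty$, up to a constant. An
\emph{identity of length $n\ge3$} is a relation
$$
c_1f_1+\dots+c_nf_n=0,\qquad c_j\in\C^\times,
$$
among theta products any $n-1$ of which are linearly independent. The ratios of
the $c_j$ are then uniquely determined and rational.

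Here is some of what is known about such identities and about products of small
weight. We write $(x;y)=\prod_{m\ge0}(1-xy^m)$ and
$\theta(x;y)=(x;y)(y/x;y)$.
\begin{enumerate}
\item[(a)] Jacobi found
$\eta(2\tau)^{24}=\eta(\tau)^{16}\eta(4\tau)^8+16\eta(\tau)^8\eta(4\tau)^{16}$.
Ramanujan's modular equations give many more identities, and Somos
\cite{Somos} collected thousands among eta quotients.
\item[(b)] With $[u,v]=\theta(uv;y)\theta(u/v;y)$, Weierstrass's formula is
\begin{equation}\label{eq:W}
[x_1,x_2][x_3,x_4]-[x_1,x_4][x_3,x_2]=\frac{x_3}{x_2}[x_2,x_4][x_1,x_3].
\end{equation}
Substituting powers of $q$ gives identities of length $3$ and unbounded level.
They yield solutions of $u+v=1$ in modular units \cite{KL}, as well as shifted
partition identities \cite{GY}.
\item[(c)] At a fixed level there are finitely many identities of given length,
up to common factors. This follows from the work of Voloch \cite{Voloch} and
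Brownawell and Masser \cite{BM}.
\item[(d)] Mersmann \cite{Mersmann} proved that the holomorphic eta quotients of
a given weight are built from finitely many by rescaling and multiplying; see
\cite{Bh} for a short proof. Rouse and Webb \cite{RW} bounded their exponents
with a loss depending on the primes dividing the level. Gritsenko, Skoruppa and
Zagier \cite{GSZ} related the weight of theta blocks to extremal problems for
trigonometric polynomials.
\end{enumerate}
Our model is Mann's theorem \cite{Mann} that, up to rotation, there are finitely
many minimal vanishing sums of $n$ roots of unity. Its known extension to groups
of finite rank \cite{Laurent} does not apply here, since theta products form a
group of infinite rank. Moreover, (b) shows that one has to allow families.

Take independent variables $y_1,\dots,y_r$, called \emph{nomes}, and for each
$s$ a tuple $\mathbf x_s$ of $d_s\ge0$ further variables. A \emph{master
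identity} with $n$ terms is a relation $\sum_{j=1}^nc_jT_j=0$, with
$c_j\in\Q^\times$, that holds identically in these variables. Each $T_j$ is
required to be a Laurent monomial times a finite product of integral powers of
nonzero functions of the form
$$
(y_s^b;y_s^b)\quad\text{or}\quad\theta(\mathbf x_s^\lambda y_s^a;y_s^b),
\qquad a\in\Z,\quad b\in\Z_{>0},\quad\lambda\in\Z^{d_s}.
$$
To \emph{specialize} it is to replace every variable by a rational power of $q$,
with positive exponents for the nomes, so that no factor becomes zero.

\begin{Theorem}\label{thm:main}
For each $n\ge3$ there is a finite set of master identities with $n$ terms with
the following property. Every identity of length $n$, of any level and weight,
becomes a term-by-term specialization of one of them after multiplication by a
constant and a theta product.
\end{Theorem}

\begin{Remark}
For $n=3$, the theorem puts the nonconstant solutions of $u+v=1$ in modular
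units with rational coefficients, on all the curves $X_1(N)$ together, into
finitely many families like \eqref{eq:W}. Since monomials in theta products are
theta products, it also applies to polynomial relations with a bounded number of
monomials. Several nomes are needed from $n=4$ on: a solution of $u+v=1$ gives
$u(\tau)+v(\tau)=u(p\tau)+v(p\tau)$ for every $p$.
\end{Remark}

The proof depends on a description of the theta products whose cuspidal divisor
is small. For $\gamma\in\SL_2(\Z)$ with lower row $(c,d)$, let $\ord_\gamma f_e$
be the leading exponent of $q$ in $(c\tau+d)^{-e(0)/2}f_e(\gamma\tau)$. It
depends only on $\gamma$ modulo some integer. The \emph{height} $h(e)$ is the
mean value of $|\ord_\gamma f_e|$. If $f_e$ is a function on a modular curve,
then $h(e)=2\deg f_e/\deg j$. Let $K(e)$ be the least $K$ such that $e$ is a sum
of $K$ functions $\pm1_{a+N\Z}$, where the moduli $N$ may differ.

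\begin{Theorem}\label{thm:height}
There is an absolute constant $C$ such that, for every even periodic
$e:\Z\to\Z$,
$$
24h(e)\le K(e)\le\exp\bigl(C(1+h(e))^5\bigr).
$$
\end{Theorem}

\begin{Remark}
If $f_e$ is holomorphic of weight $k$, the valence formula gives $h(e)=k/12$. So
$K(e)$ is bounded in terms of $k$ alone. For eta quotients this follows from
Mersmann's theorem.
\end{Remark}

For eta quotients we can say more. Call two identities \emph{equivalent} if they
differ by a common factor and a substitution $\tau\mapsto\rho\tau$ with
$\rho\in\Q_{>0}$. Call an identity among eta quotients \emph{split} if
$f_j=v_jw_j$ for eta quotients $v_j,w_j$ such that neither the $v_j$ nor the
$w_j$ are all equal, and
$$
\sum_jc_jv_j(\tau)w_j(\tau')=0\quad\text{for independent }\tau,\tau'.
$$
We shall see that a split identity is a formal consequence of shorter relations.

\begin{Theorem}\label{thm:eta}
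For each $n\ge3$ there are, up to equivalence, only finitely many non-split
identities of length $n$ among eta quotients. No identity of length $3$ is
split.
\end{Theorem}

\begin{Remark}
The proofs of Theorems \ref{thm:main} and \ref{thm:eta} are ineffective and do
not produce the finite lists. We also do not treat units with irrational Fourier
coefficients, for which we have no analogue of Theorem \ref{thm:height}.

Besides (c), we use two deep results. One is Sanders's quantitative form
\cite{Sanders} of Cohen's idempotent theorem, which sharpens \cite{GS}. The
other is the theorem of Mozes and Shah \cite{MS}, which rests on Ratner's measure
classification. Deducing finiteness from the latter is a known strategy, used
for special subvarieties by Clozel and Ullmo \cite{CU}.
\end{Remark}

\section{Theta products of bounded height}
For a row vector $x=(x_1,x_2)\in\R^2$, put
$$
g_x(\tau)=q^{B_2(x_1)/2}\,\theta\bigl(\exp(2\pi ix_2)q^{x_1};q\bigr).
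$$
For $x\in\Q^2\setminus\Z^2$ this is a Siegel function, up to a root of unity.

\begin{Lemma}[{\cite[Chapter 2]{KL}}]\label{lem:siegel}
Let $x\in\R^2$, $\gamma\in\SL_2(\Z)$ and $m\in\Z^2$. Then
$$
g_x(\gamma\tau)=\epsilon\,g_{x\gamma}(\tau),\qquad
g_{x+m}(\tau)=\epsilon'g_x(\tau),
$$
where $\epsilon,\epsilon'$ have absolute value $1$ and do not depend on $\tau$.
If $x\in N^{-1}\Z^2\setminus\Z^2$, then $g_x^{12N}$ is a modular unit for
$\Gamma(N)$, and the leading exponent of $g_x$ is $B_2(\{x_1\})/2$.
\end{Lemma}

The formulas for real $x$ follow from those for rational $x$ by continuity. If
$N$ is any period of $e$, the definitions give
\begin{equation}\label{eq:prod}
f_e(\tau/N)^2=\eta(\tau)^{2e(0)}\prod_{a=1}^{N-1}g_{(a/N,0)}(\tau)^{e(a)}.
\end{equation}
On a sufficiently high modular curve, the height is the sum of the absolute
values of the orders at the cusps, divided by $3/\pi$ times the hyperbolic area.
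It is therefore unchanged by $\tau\mapsto\rho\tau$ for $\rho\in\Q_{>0}$, and we
may compute $h(e)$ from \eqref{eq:prod}.

Write $e(m)=\sum_{\alpha\in\Q/\Z}\hat e(\alpha)\exp(2\pi im\alpha)$ and
$\|e\|=\sum_\alpha|\hat e(\alpha)|$. Both sums are finite. Fix a period $N$ of
$e$. Let $S$ be the set of primes dividing $N$, and let $\mathcal G$ be the sum
of the $p$-primary parts of $\Q/\Z$ for $p\in S$. For $R\subseteq S$, let
$\langle R\rangle$ be the set of positive integers with all prime factors in
$R$, and put
$$
c_R=\prod_{p\in R}\Bigl(1-\frac1p\Bigr),\qquad
F_R(\beta)=\sum_{k\in\langle R\rangle}\frac{\hat e(k\beta)}{k^2}
\quad(\beta\in\mathcal G).
$$
We write $\|\cdot\|_1$ for the norm of $\ell^1(\mathcal G)$. All implied
constants in this section are absolute.

\begin{Lemma}\label{lem:linear}
For every $R\subseteq S$ we have
$\displaystyle c_R\|F_R\|_1\ll h(e)\prod_{p\in S\setminus R}\frac{p+1}{p-1}$.
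\end{Lemma}

\begin{proof}
Put $F(\beta)=\sum_{k\ge1}k^{-2}\hat e(k\beta)$, and let $N'$ be a power of $N$.
Recall that $B_2(\{t\})=\pi^{-2}\sum_{k\ge1}k^{-2}\cos2\pi kt$. If $\gamma$ has
upper left entry $x$, then \eqref{eq:prod} and Lemma \ref{lem:siegel} give
$$
\ord_\gamma f_e(\tau/N')=\frac14\sum_{a\bmod N'}e(a)B_2(\{ax/N'\})
=\frac{N'}{4\pi^2}F(x/N').
$$
The first row of a random element of $\SL_2(\Z/N'\Z)$ is uniformly distributed
among the primitive vectors. So each $x$ occurs with probability at least
$\varphi(N')/N'^2=c_S/N'$. Averaging and letting $N'$ grow, we get
$c_S\|F\|_1\le4\pi^2h(e)$.

The operator $U_p\psi(\beta)=p^{-2}\psi(p\beta)$ on $\ell^1(\mathcal G)$ has norm
$p^{-1}$ for $p\in S$ and norm $p^{-2}$ otherwise. Since
$F_R=\prod_{p\notin R}(1-U_p)F$, we have
$\|F_R\|_1\le\zeta(2)\|F\|_1\prod_{p\in S\setminus R}(1+1/p)$. The lemma follows.
\end{proof}

For $R=\emptyset$ the lemma bounds $\|e\|$, but with a loss that can be as large
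as $(\log\log N)^2$. We remove this loss by using that $e$ takes integer values.
The tool is the case of cyclic groups of Sanders's theorem, in the form that also
bounds the number of subgroups. We have rounded his exponent $4+o(1)$ up to
$9/2$.

\begin{Lemma}[{\cite{Sanders}}]\label{lem:sanders}
There is an absolute constant $C_0$ with the following property. Let
$e:\Z\to\Z$ have period $N$, and let $\|e\|\le A$ with $A\ge1$. Then
$e=e_1+\dots+e_l$ with $l\le2A$, where $e_i:\Z\to\Z$ has a period $N_i\mid N$ and
$$
\sum_{a\bmod N_i}|e_i(a)|\le L:=\exp(C_0A^{9/2}).
$$
\end{Lemma}

\begin{Lemma}\label{lem:key}
Let $e\ne0$ and $A=\|e\|$, so that $A\ge1$. There is a set $R\subseteq S$ with
$$
c_R\|F_R\|_1\ge\frac A2\qquad\text{and}\qquad
\prod_{p\in S\setminus R}\frac{p+1}{p-1}\ll(\log2A)^2.
$$
\end{Lemma}

\begin{proof}
We choose $R$ so that a single term usually dominates the sum defining
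$F_R(\beta)$. Take the decomposition of Lemma \ref{lem:sanders} and put
$$
\Lambda=2lL,\qquad B=\lceil\log_2\Lambda\rceil+4,\qquad Y=100\,l^2B.
$$
For each pair $i<j$, consider the primes $p>Y$ with $v_p(N_i)\ne v_p(N_j)$. Mark
$2B$ of them, or all of them if there are fewer. Let $Q$ be the set of marked
primes, so that $|Q|\le l^2B$, and let
$$
R=\{p\in S:\ p>Y,\ p\notin Q\}.
$$
We have $Y\ll A^7$ and $\prod_{p\in Q}(p+1)/(p-1)\le(1+2/Y)^{|Q|}\le2$. So the
second assertion follows from Mertens's theorem.

For the first, consider the following experiment. Choose $\alpha$ with
probability $|\hat e(\alpha)|/A$. Independently, choose $k\in\langle R\rangle$
with probability $c_R/k$. Then choose $\beta$ uniformly among the $k$ solutions
of $k\beta=\alpha$ in $\mathcal G$. Thus
$$
\Pr(k,\beta)=\frac{c_R|\hat e(k\beta)|}{Ak^2}.
$$
Suppose we find a function $\kappa:\mathcal G\to\langle R\rangle$ with
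$\Pr(k\ne\kappa(\beta))\le1/4$. Separating the term $k=\kappa(\beta)$ of
$F_R(\beta)$ from the others then gives
$$
c_R\|F_R\|_1\ge A\bigl(\Pr(k=\kappa(\beta))-\Pr(k\ne\kappa(\beta))\bigr)\ge A/2.
$$

To construct $\kappa$, let $i=i(\alpha)$ be an index maximizing
$|\hat e_i(\alpha)|$. Then $N_i\alpha=0$ and
$\Pr(\alpha)\le lL/(AN_i)\le2L/N_i$. Hence every function $\Phi\ge0$ satisfies
\begin{equation}\label{eq:dom}
\E\,\Phi(i,\alpha)\le\Lambda\max_j\frac1{N_j}\sum_{N_j\alpha'=0}\Phi(j,\alpha').
\end{equation}
Put $t=N_i/\den\alpha$, where $\den$ denotes the denominator. For the uniform
distributions on the right of \eqref{eq:dom}, the events $p\mid t$ are
independent and have probability at most $1/p$. We exclude two events.
\begin{enumerate}
\item[(i)] \emph{At least $B$ primes of $Q$ divide $t$.} By \eqref{eq:dom}, this
has probability at most $\Lambda(|Q|/Y)^B\le1/16$.
\item[(ii)] \emph{Some prime $p\mid k$ has $v_p(\den\beta)\ne v_p(kN_i)$.} A
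prime $p\in R$ divides $k$ with probability $1/p$. Suppose that $p\mid k$ and
$p\nmid t$. If $p\mid N_i$, the two valuations are equal. If $p\nmid N_i$, the
$p$-part of $\beta$ is uniform in a cyclic group of order $p^{v_p(k)}$, so they
differ with probability $1/p$. The event therefore has probability at most
$$
\sum_{p\in R}\Bigl(\frac{\Pr(p\mid t)}p+\frac1{p^2}\Bigr)\le\frac{\E X+1}Y,
\qquad\text{where }X=\sum_{p\in R,\ p\mid t}\frac Yp.
$$
By \eqref{eq:dom} and the inequality $\exp(u)\le1+2u$ on $[0,1]$,
$$
\E\exp(X)\le\Lambda\prod_{p>Y}(1+2Y/p^2)\le\Lambda\exp(2).
$$
Jensen's inequality gives $\E X\le\log\Lambda+2\le B$. So the probability is at
most $1/50$.
\end{enumerate}
Call $j$ \emph{admissible} for $\beta$ if $v_p(\den\beta)\ne v_p(N_j)$ for fewer
than $B$ primes $p\in Q$. If there is no admissible index, put $\kappa(\beta)=1$.
Otherwise let $j$ be the least one, and put
$$
\kappa(\beta)=\prod_{p\in R}p^{\max(0,\ v_p(\den\beta)-v_p(N_j))}.
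$$
Assume that neither (i) nor (ii) occurs. For $p\nmid k$ we have
$v_p(\den\beta)=v_p(\den\alpha)$, so $i$ is admissible. Hence $N_i$ and $N_j$
have different valuations at fewer than $2B$ primes of $Q$. By the marking rule,
all primes $p>Y$ at which they differ were marked, so they agree at every
$p\in R$. For $p\in R$, the difference $v_p(\den\beta)-v_p(N_i)$ equals $v_p(k)$
if $p\mid k$, and is at most $0$ otherwise. Thus $\kappa(\beta)=k$. Since
$1/16+1/50<1/4$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height}]
We may assume $e\ne0$. Lemmas \ref{lem:linear} and \ref{lem:key} give
$A\ll h(e)(\log2A)^2$ for $A=\|e\|$. Hence
$$
\|e\|\ll h(e)\log^2(2+h(e)).
$$
By Lemma \ref{lem:sanders}, $K(e)\le2A\exp(C_0A^{9/2})$, which gives the upper
bound.

Since $e$ is even, $2e$ is a sum of $K(e)$ functions
$\pm(1_{a+N\Z}+1_{-a+N\Z})$. These correspond to $g_{(a/N,0)}(N\tau)^{\pm1}$ or
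$\eta(N\tau)^{\pm2}$, so they have height at most $1/12$. As $h$ is subadditive
and $h(2e)=2h(e)$, the lower bound follows.
\end{proof}

\section{Identities of length $n$}
We first show that Theorem \ref{thm:height} applies to the terms of an identity.

\begin{Lemma}\label{lem:abc}
Let $\sum_jc_jq^{b_j}f_{e_j}=0$ be an identity of length $n$. Then $b_j$ and
$e_j(0)$ do not depend on $j$, and $h(e_j-e_n)\le\frac13\binom{n-1}2$.
\end{Lemma}

\begin{proof}
By \eqref{eq:prod}, we have $f_{e_j}(-1/z)=z^{e_j(0)/2}G_j(z)$, where the $G_j$
have a common period $M>0$. Fix $z_0$ in the upper half plane. The meromorphic
function
$$
w\longmapsto\sum_jc_jG_j(z_0)\exp(-2\pi ib_jw^2)\,w^{-e_j(0)}
$$
vanishes at the points $(z_0+mM)^{-1/2}$, $m\ge0$. These tend to $0$, so it is
identically zero. The functions $\exp(-2\pi ibw^2)w^{-k}$ for distinct pairs
$(b,k)$ are linearly independent. As $z_0$ is arbitrary, the terms of the
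identity with a given pair $(b_j,e_j(0))$ sum to zero. By minimality there is
only one such pair.

The functions $u_j=f_{e_j-e_n}$ now have weight $0$, and a power of each is a
modular unit. So they are invariant under a torsion-free subgroup of some finite
index $\mu$ in $\mathrm{PSL}_2(\Z)$. Let the corresponding curve have genus $g$
and $\varepsilon$ cusps, so that $2g-2+\varepsilon=\mu/6$. We apply the theorem
of \cite{Voloch,BM}: if $n$ functions with zeros and poles in a set of
$\varepsilon$ points have sum zero, and any $n-1$ of them are linearly
independent, then the map to $\mathbb P^{n-1}$ that they define has degree at most
$\binom{n-1}2(2g-2+\varepsilon)$. Since $u_n=1$, this also bounds $\deg u_j$.
Finally $h(e_j-e_n)=2\deg u_j/\mu$.
\end{proof}

We use the theorem of Mozes and Shah in the following form.

\begin{Lemma}[{\cite[Theorem 1.1]{MS}}]\label{lem:MS}
Let $\Gamma$ be a lattice in a connected Lie group $G$, and let $U$ be a
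unipotent one-parameter subgroup. Let $\mu_\nu$ be ergodic $U$-invariant
probability measures on $\Gamma\backslash G$ converging to a probability measure
$\mu$. Let $L$ be the identity component of the stabilizer of $\mu$. Then
$\supp\mu$ is a single $L$-orbit, and there are $b_\nu\in G$ with
$\supp\mu_\nu\subseteq(\supp\mu)b_\nu$ for all large $\nu$.
\end{Lemma}

Say that an identity \emph{comes from} a master identity if the two are related as
in Theorem \ref{thm:main}. Both remaining theorems will follow from the next
statement and its proof.

\begin{Proposition}\label{prop:seq}
Every infinite sequence of identities of length $n$ has a subsequence whose
members all come from one master identity.
\end{Proposition}

We index the sequence by $\nu$, which we usually omit, and we pass to subsequences
freely. The proof has four steps.
\begin{enumerate}
\item[(a)] Using Theorem \ref{thm:height}, we give all the identities one shape,
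with parameters that satisfy no fixed linear relation.
\item[(b)] We interpret each identity as a closed $\SL_2(\R)$-orbit in a fixed
homogeneous space.
\item[(c)] We show that these orbits become dense.
\item[(d)] We read off a master identity at a generic point.
\end{enumerate}

\subsection{A common shape}
Divide each identity by its last theta product. By Lemma \ref{lem:abc} and
Theorem \ref{thm:height}, its terms are then multiples of functions $f_{e_j}$ with
$e_j(0)=0$ and $K(e_j)$ bounded in terms of $n$. List the moduli of the residue
classes that occur. We may assume that their number is constant, and that the
ratio of any two is either constant or has height tending to infinity. Here the
height of a reduced fraction $a/b$ is $\max(a,b)$.

Group together the moduli with constant ratios, and let $N_1,\dots,N_r$ be the
least common multiples of the groups. Then
\begin{equation}\label{eq:dec}
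e_j=\sum_{s=1}^re_{js},\qquad\sum_{a\bmod N_s}|e_{js}(a)|\le K,
\end{equation}
where $e_{js}$ is integer-valued with period $N_s$, and $K$ is independent of
$\nu$. For $s\ne t$, the height of $N_s/N_t$ tends to infinity.

\begin{Lemma}\label{lem:sep}
Let $\nu$ be large. Suppose that $o_s$ has period $N_s$ and is supported on at
most $2K$ classes modulo $N_s$. If $\sum_so_s=0$, then every $o_s$ is zero.
\end{Lemma}

\begin{proof}
Otherwise choose $s$ with $o_s\ne0$ and $N_s$ minimal. A class modulo $N_s$ in the
support of $o_s$ is covered by at most $2Kr$ classes with moduli $N_t\ge N_s$,
$t\ne s$. Each covers a proportion at most $\gcd(N_s,N_t)/N_t$ of it. This is the
reciprocal of the height of $N_s/N_t$, so it tends to $0$, a contradiction.
\end{proof}

Taking $o_s(m)=e_{js}(m)-e_{js}(-m)$, we see that each $e_{js}$ is even. For each
$s$, list the integers $a\in[0,N_s/2]$ at which some $e_{js}$ is nonzero. We may
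assume that the length of the list and the values $e_{js}(a)$ do not depend on
$\nu$. We may also assume that each $a/N_s$ is always $0$, always $1/2$, or always
strictly between the two. After multiplying each identity by a theta product to
clear denominators, its terms are multiples of
\begin{equation}\label{eq:shape}
f_j(\tau)=\prod_{s=1}^r\Bigl(C_{js}(N_s\tau)
\prod_{i\in I_s}g_{(\alpha_{si},0)}(N_s\tau)^{m_{jsi}}\Bigr).
\end{equation}
Here $m_{jsi}\ge0$ and $\alpha_{si}\in\Q\cap(0,1/2)$. Each $C_{js}$ is a product
of integral powers of $\eta(\tau)$ and $\eta(\tau/2)$, say of weight $k_{js}$, and
$k=\sum_sk_{js}$ does not depend on $j$. Only $N_s$ and $\alpha_{si}$ depend on
$\nu$.

For each $s$ in turn, choose an affine subspace of $\Q^{I_s}$ of least dimension
$d_s$ that contains $(\alpha_{si})_i$ for infinitely many $\nu$, and keep only
those $\nu$. Parametrizing it, we get
$$
\alpha_{si}=\lambda_{si}\xi_s+t_{si}.
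$$
The rows $\lambda_{si}\in\Z^{d_s}$ and the numbers $t_{si}\in\Q$ are fixed, while
the columns $\xi_s\in\Q^{d_s}$ form a bounded sequence. For a nonzero row
$\lambda\in\Z^{d_s}$, minimality shows that $\lambda\xi_s$ takes each value only
finitely often. Hence
\begin{equation}\label{eq:gen}
\den(\lambda\xi_s)\to\infty\qquad(0\ne\lambda\in\Z^{d_s}).
\end{equation}
Fix a positive even integer $M$ such that all $Mt_{si}$ are integers.

\subsection{The homogeneous space}
Let $G_s$ be the group of pairs $(\sigma,v)$, where $\sigma\in\SL_2(\R)$ and $v$
is a real $d_s\times2$ matrix, with product
$(\sigma,v)(\sigma',v')=(\sigma\sigma',v\sigma'+v')$. Let $\Gamma_s$ be the lattice
of pairs with $\sigma\in\Gamma(M)$ and $v$ integral. Put $G=\prod G_s$ and
$\Gamma=\prod\Gamma_s$. Let $H\cong\SL_2(\R)$ be the diagonal subgroup, whose
elements have all components equal to some $(\sigma,0)$.

Write $J(\sigma,\tau)=c\tau+d$ for the factor of automorphy. For
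$P=(\sigma_s,v_s)_s\in G$, put $x_s=v_s\sigma_s^{-1}$ and
$$
\Psi_j(P;\tau)=\prod_s\Bigl(J(\sigma_s,\tau)^{-k_{js}}C_{js}(\sigma_s\tau)
\prod_{i\in I_s}g_{\lambda_{si}x_s+(t_{si},0)}(\sigma_s\tau)^{m_{jsi}}\Bigr).
$$
The choice of square roots affects this function of $\tau$ only by a sign. Let
$$
Z=\{P\in G:\ \Psi_1(P;\cdot),\dots,\Psi_n(P;\cdot)\text{ are linearly dependent}\}.
$$
Since $m_{jsi}\ge0$, the $\Psi_j$ vary continuously with $P$ once the square roots
are chosen locally. So $Z$ is closed.

Left multiplication by $(\gamma,m)\in\Gamma_s$ replaces $(\sigma_s,x_s)$ by
$(\gamma\sigma_s,(x_s+m)\gamma^{-1})$. We have
$(t_{si},0)\gamma\equiv(t_{si},0)\bmod\Z^2$. So, by Lemma \ref{lem:siegel} and the
transformation law of $\eta$, each $\Psi_j$ is multiplied by a nonzero constant.
Right multiplication by $\sigma\in H$ fixes the $x_s$, and it replaces
$\Psi_j(P;\tau)$ by $\pm J(\sigma,\tau)^{-k}\Psi_j(P;\sigma\tau)$. Therefore
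$\Gamma ZH=Z$.

By \eqref{eq:shape}, the set $Z$ contains the point $P_\nu$ given by
$$
\sigma_s=\operatorname{diag}(N_s^{1/2},N_s^{-1/2}),\qquad x_s=(\xi_s,0).
$$
The stabilizer in $H$ of $\Gamma P_\nu$ is discrete and contains a congruence
subgroup of $\SL_2(\Z)$. So the orbit $\Gamma P_\nu H$ is closed and carries an
$H$-invariant probability measure $\mu_\nu$. By Moore's ergodicity theorem,
$\mu_\nu$ is ergodic for the upper unipotent subgroup of $H$.

\subsection{Density}
We claim that $Z=G$. Each $\mu_\nu$ projects to Haar measure on each factor
$\Gamma(M)\backslash\SL_2(\R)$, and $\Gamma\backslash G$ is a torus bundle over the
product of these factors. Hence no mass escapes, and we may assume that $\mu_\nu$
converges to a probability measure $\mu$. Let $L$ be as in Lemma \ref{lem:MS}. It
contains $H$. Write $\supp\mu=zL$. Since $\supp\mu\subseteq\Gamma\backslash Z$, it
suffices to prove that $L=G$.

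We use the following observation twice. If $V$ and $V'$ are closed subgroups, $V$
is connected, and $zV\subseteq zV'$, then $V\subseteq V'$. Indeed, the stabilizer
of $z$ is countable, so $V\cap V'$ is open in $V$ by Baire's theorem.

As an $\mathfrak h$-module, $\mathfrak g$ is the sum of
$\mathfrak{sl}_2\otimes\R^r$ and copies of the standard representation. Hence
$$
\mathfrak l=(\mathfrak{sl}_2\otimes D)\oplus\mathfrak w,
$$
where $D$ is a unital subalgebra of $\R^r$ and
$\mathfrak w\subseteq\bigoplus_s\R^{d_s}\otimes\R^2$. Suppose that $L\ne G$. There
are two cases.
\begin{enumerate}
\item[(i)] $D\ne\R^r$. Then two coordinates $s\ne t$ agree on $D$. Let $\pi$ be the
projection $P\mapsto(\sigma_s,\sigma_t)$ onto $G'=\SL_2(\R)^2$, and let
$\Gamma'=\SL_2(\Z)^2$.
\item[(ii)] $D=\R^r$. Then $\mathfrak w=\bigoplus_sW_s\otimes\R^2$, and
$W_s\ne\R^{d_s}$ for some $s$. Let $W_s'$ be the smallest rational subspace
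containing $W_s$. In the torus fibre through $z$, the orbit of $W_s\otimes\R^2$ is
dense in that of $W_s'\otimes\R^2$. Since $zL$ is closed, the observation gives
$W_s'=W_s$. Choose a nonzero integral row $\lambda$ vanishing on $W_s$. Let $\pi$
be the map $P\mapsto(\sigma_s,\lambda v_s)$ onto $G'=\SL_2(\R)\ltimes\R^2$, and let
$\Gamma'=\SL_2(\Z)\ltimes\Z^2$.
\end{enumerate}
In both cases $\pi(\Gamma)\subseteq\Gamma'$ and $\pi(L)=\pi(H)=:H'$. So the images
$O$ and $O_\nu$ of $\supp\mu$ and $\supp\mu_\nu$ in $\Gamma'\backslash G'$ are
$H'$-orbits. For large $\nu$, Lemma \ref{lem:MS} gives $O_\nu\subseteq Ob$ with
$b=\pi(b_\nu)$. The set $Ob$ is an orbit of $b^{-1}H'b$. By the observation and a
comparison of dimensions, $b$ normalizes $H'$ and $O_\nu=Ob$. Automorphisms of
$\SL_2(\R)$ preserve Haar measure, so the volume of $O_\nu$ is independent of
$\nu$.

We now compare with the stabilizer in $H'$ of the image of $P_\nu$. In case (i) it
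is conjugate to $\Gamma_0(uv)$, where $N_s/N_t=u/v$ in lowest terms. In case (ii)
it is conjugate to the stabilizer in $\SL_2(\Z)$ of $(\lambda\xi_s,0)\bmod\Z^2$.
The index in $\SL_2(\Z)$ tends to infinity, in the first case by the choice of the
$N_s$ and in the second by \eqref{eq:gen}. This contradiction proves the claim.

\subsection{The master identity}
For arbitrary $\rho_s>0$ and $\zeta_s\in\R^{d_s}$, let $\Phi_j(\rho,\zeta;\tau)$ be
the right side of \eqref{eq:shape} with $(N_s,\xi_s)$ replaced by
$(\rho_s,\zeta_s)$. Since $Z=G$, these $n$ functions of $\tau$ are always linearly
dependent. Put $y_s=q^{\rho_s}$ and $\mathbf x_s=(q^{\rho_s\zeta_{s,i}})_i$. Then
$$
g_{(\lambda\zeta_s+t,0)}(\rho_s\tau)
=q^{\rho_sB_2(\lambda\zeta_s+t)/2}\,\theta(\mathbf x_s^\lambda y_s^t;y_s).
$$
The constant and linear parts of $B_2(\lambda\zeta_s+t)$ contribute a monomial in
$y_s$ and $\mathbf x_s$. Therefore
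$$
\Phi_j=q^{E_j(\rho,\zeta)}T_j(y,\mathbf x),\qquad
E_j=\frac12\sum_{s,i}m_{jsi}\,\rho_s(\lambda_{si}\zeta_s)^2.
$$
Here $T_j$ has the form required in a master identity, except that some exponents
of the variables are fractional. Taking roots of the variables as new variables
makes them integral. Each $T_j$ is an absolutely convergent Laurent series in these
roots, for $0<|y_s|<1$ and nonzero values of the other variables.

Choose all the $\rho_s$ and $\zeta_{s,i}$ algebraically independent over $\Q$. Let
$\Omega$ be the $\Q$-span of the numbers $\rho_s$ and $\rho_s\zeta_{s,i}$. Then
$\Phi_j$ is an absolutely convergent series in powers $q^\omega$ with
$\omega\in E_j+\Omega$, and distinct monomials of $T_j$ give distinct $\omega$.
Moreover, $E_j+\Omega=E_{j'}+\Omega$ only if $E_j=E_{j'}$ as polynomials.

The coefficients of such a series are determined by its sum, as one sees by taking
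mean values along a horizontal line. A linear relation among the $\Phi_j$ therefore
gives a nonempty set $I$ of indices with a common polynomial $E_j=E$, and nonzero
constants $c_j'$, such that
\begin{equation}\label{eq:master}
\sum_{j\in I}c_j'T_j(y,\mathbf x)=0
\end{equation}
identically in all the variables.

Now substitute $(\rho_s,\zeta_s)=(N_s,\xi_s)$ and multiply by $q^{E(N,\xi)}$. We
obtain $\sum_{j\in I}c_j'f_j=0$ for each $\nu$. Any $n-1$ of the $f_j$ are
independent, so $I=\{1,\dots,n\}$ and this is the $\nu$th identity, up to a
constant. In particular we may take the $c_j'$ rational. Thus every member of the
subsequence comes from \eqref{eq:master}, and Proposition \ref{prop:seq} is
proved. \qed

\subsection{Proofs of the finiteness theorems}
\begin{proof}[Proof of Theorem \ref{thm:main}]
There are countably many master identities with $n$ terms. Enumerate them. If no
finite set suffices, choose for each $\nu$ an identity of length $n$ that comes
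from none of the first $\nu$. This sequence contradicts Proposition
\ref{prop:seq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eta}]
Consider first a split identity. The vectors $(c_jw_j(\tau'))_j$ are linear
relations among the $v_j$. They span a space of dimension at least $2$, because
distinct eta quotients are not proportional. So the $v_j$ span a space of dimension
at most $n-2$, and likewise the $w_j$. For $n=3$ this is impossible, since the $v_j$
are not all equal. For general $n$, choose a basis among the $v_j$ and a basis among
the $w_j$. The remaining functions are expressed in these bases by relations with at
most $n-1$ terms, and after substituting these the identity holds formally.

Now suppose that there is an infinite sequence of pairwise inequivalent non-split
identities of length $n$ among eta quotients. Apply the proof of Proposition
\ref{prop:seq} to it. Each $e_j$ in \eqref{eq:dec} is a combination of functions
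$1_{d\Z}$. Hence $e_j(um)=e_j(m)$ whenever $u$ is prime to all these $d$ and all the
$N_s$. By Lemma \ref{lem:sep}, each $e_{js}$ has the same invariance. So $e_{js}(m)$
depends only on $\gcd(m,N_s)$, and $f_{e_{js}}$ is an eta quotient.

If $e_{js}(a)\ne0$, then \eqref{eq:dec} gives $\varphi(\den(a/N_s))\le K$. The
$\alpha_{si}$ therefore take finitely many values, and all $d_s$ are zero. Along the
subsequence, $f_{e_{js}}(\tau)=V_{js}(N_s\tau)$ with $V_{js}$ independent of $\nu$.
After we remove the common factor, \eqref{eq:master} reads
$$
\sum_jc_j'\prod_{s=1}^rV_{js}(\tau_s)=0
\quad\text{for independent }\tau_1,\dots,\tau_r.
$$
If $V_{js}$ depends on $j$ for two values of $s$, our identities are split.
Otherwise it does so for exactly one $s$, and every member of the subsequence is
$\sum_jc_j'V_{js}(N_s\tau)=0$ up to a common factor. These are all equivalent.
Either case is a contradiction.
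\end{proof}

\end{document}
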